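\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\begin{document}
\title{Canonical Particle Densities from Logarithmically Many One-Particle Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Path integral density functional theory obtains the density of $N$ fermions or bosons from one-particle densities at $N$ temperatures. The effort is quadratic in $N$, and for fermions the formula is unstable. We prove that $O(\ln(1/\eps))$ grand canonical densities at complex fugacities give the canonical density with pointwise relative error $\eps$, and that only a bounded factor is lost to cancellation. This holds for both statistics, uniformly in the particle number, the temperature and the spectrum, including Bose-Einstein condensation. For $N\ge\ln(1/\eps)$ no formula with asymptotically fewer terms reproduces the occupation numbers. If temperatures are used instead of fugacities, $O(\ln N\,\ln(1/\eps))$ of them suffice for bosons, which is again optimal. Fermions need at least of the order of $\min(N,\eps^{-2})$ temperatures, and real temperatures force exponentially large coefficients. For lattice fermions at fixed temperature the effort of the new formula is linear in the system size up to logarithms.
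\end{abstract}
\maketitle

Thermal density functional theory \cite{hk,ks,mermin} reduces an interacting system to independent particles in an effective potential. At fixed particle number even this reduced problem is nontrivial, because the occupation numbers are not given by the Fermi or Bose function. In his path integral density functional theory (PI-DFT), Borrmann \cite{borr} solved it without wave functions by extending the recursion of Ref.~\cite{bf} to densities. His formula needs $N$ one-particle problems, and he warned that its alternating signs might make it unstable for fermions. Here we give a formula without severe cancellation whose number of one-particle problems does not depend on $N$. We also prove lower bounds on how many such problems are needed.

The instability has since been observed and avoided \cite{barg,shen}. For $M$ one-particle levels, the stable recursion of Shen {\it et al.} \cite{shen} takes $O(MN)$ operations after an $O(M^3)$ diagonalization. Fast polynomial arithmetic can shorten the first part, but it too presupposes the spectrum, as do the recent Bose recursions of Ref.~\cite{anto}. Exact Fourier projection \cite{ormand} needs $M$ complex fugacities. Expansions about the grand canonical ensemble \cite{kosov,bart} are cheap, but at fixed order they do not reach a prescribed accuracy. The ordinary saddle point approximation fails for condensed bosons \cite{holt}; for a recent use of the contour integral itself see Ref.~\cite{aug}.

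The closest rigorous result known to us comes from learning theory. Diakonikolas, Kane and Stewart \cite{dks} showed that $O(\ln(1/\eps))$ discrete Fourier coefficients determine a sum of Bernoulli variables in total variation. Our fermion rule uses their idea and adds relative error bounds for every level. For condensed bosons the Fourier coefficients decay only algebraically, and a different construction is needed. That construction and the lower bounds are our main contributions.

We consider $N$ independent particles whose one-particle hamiltonian $h$ contains the effective potential. Let $E_k$ and $\psi_k$ be its eigenvalues and eigenfunctions. Put $y_k=e^{-\beta E_k}$ and assume $\sum_k y_k<\infty$. We write $\xi=+1$ for Bose-Einstein (BE) and $\xi=-1$ for Fermi-Dirac (FD) statistics; in the FD case there must be at least $N$ levels. With
\begin{equation}
\Xi(z)=\prod_k(1-\xi zy_k)^{-\xi}=\sum_nZ_nz^n,\qquad f_k(z)=\frac{zy_k}{1-\xi zy_k},
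\end{equation}
the canonical occupation numbers and the density are
\begin{equation}\label{coef}
n_k=Z_N^{-1}\,[z^N]\,\Xi(z)f_k(z),\qquad \eta_N(\vec x)=\sum_kn_k|\psi_k(\vec x)|^2,
\end{equation}
where $[z^N]$ extracts a Taylor coefficient. Expanding $f_k$ gives the formula of Ref.~\cite{borr},
\begin{equation}\label{old}
\eta_N(\vec x)=\sum_{t=1}^N\xi^{t+1}a_t\,\langle\vec x|e^{-t\beta h}|\vec x\rangle,\qquad a_t=\frac{Z_{N-t}}{Z_N}.
\end{equation}
Throughout, $0<\eps\le1/e$ and $L=\ln(1/\eps)$. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

\medskip\noindent{\bf Theorem 1.} {\it For either statistics and all $h$, $\beta$, $N$ there are $K\le CL$ complex fugacities $z_j$ and coefficients $b_j$, constructed below, with the following properties. Put $\tilde Z=\sum_jb_j\Xi(z_j)$ and $W_j=b_j\Xi(z_j)/\tilde Z$. Then $|\tilde Z-Z_N|\le\eps Z_N$, and for every level $k$
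\begin{gather}
\Big|\sum_{j=1}^KW_jf_k(z_j)-n_k\Big|\le\eps\,n_k,\label{acc}\\
\sum_j|W_j|\le C,\qquad\sum_j|W_jf_k(z_j)|\le C\,n_k.\label{stab}
\end{gather}
For fermions $K\le2L+19$, and (\ref{stab}) holds with $C=80$.}

\medskip
In particular, (\ref{old}) can be replaced by
\begin{equation}\label{new}
\tilde\eta_N(\vec x)=\sum_{j=1}^KW_j\,\langle\vec x|(z_j^{-1}e^{\beta h}-\xi)^{-1}|\vec x\rangle,
\qquad|\tilde\eta_N(\vec x)-\eta_N(\vec x)|\le\eps\,\eta_N(\vec x).
\end{equation}
By (\ref{stab}), relative errors in the terms of this sum are amplified by at most a constant.

\medskip\noindent{\it Proof.} Fix a real fugacity $z$, to be chosen below, and abbreviate $f_k=f_k(z)$. The grand canonical occupations $\nu_k$ are independent Bernoulli (FD) or geometric (BE) variables with means $f_k$. Let $S=\sum_k\nu_k$ have mean $\bar n$ and variance $\sigma^2$. Put $T_k=S-\nu_k$ (FD) or $T_k=S+\nu_k'$ (BE), where $\nu_k'$ is an independent copy of $\nu_k$. Then
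\[
\E\zeta^S=\frac{\Xi(z\zeta)}{\Xi(z)},\qquad f_k\,\zeta\,\E\zeta^{T_k}=f_k(z\zeta)\,\E\zeta^S,\qquad n_k=f_k\,\frac{\Pb(T_k=N-1)}{\Pb(S=N)}.
\]
Generating functions are continued meromorphically where necessary.

Let $(T,m)$ stand for $(S,N)$ or any $(T_k,N-1)$, and write $p_i=\Pb(T=i)$. These distributions are log-concave, since convolutions and limits preserve log-concavity. It suffices to find one quadrature rule $(\zeta_j,\lambda_j)$ such that, for all these pairs,
\begin{equation}\label{goal}
\Big|\sum_j\lambda_j\,\E\zeta_j^{T-m}-p_m\Big|\le\frac\eps4\,p_m,\qquad\sum_j\big|\lambda_j\,\E\zeta_j^{T-m}\big|\le C_0\,p_m.
\end{equation}
Indeed, take $z_j=z\zeta_j$ and $b_j=\lambda_jz_j^{-N}$. Then $\tilde Z$ has relative error at most $\eps/4$. The relative error in (\ref{acc}) is at most $(\eps/2)/(1-\eps/4)\le\eps$, and (\ref{stab}) holds with the constant $C_0/(1-\eps/4)$.

{\it Fermions.} Choose $z$ so that
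\begin{equation}\label{winF}
N-\tfrac34<\bar n<N-\tfrac14.
\end{equation}
The offset from $N$ is what gives relative accuracy for gapped spectra. Since $S$ is an integer, $\sigma^2\ge3/16$. Every pair satisfies $|\E T-m|<3/4$ and $\sigma^2-1/4\le{\rm Var}\,T\le\sigma^2$.

We first bound $p_m$ from below. By Darroch's theorem \cite{darroch}, a finite Bernoulli sum has a mode at its mean rounded up or down. So, passing to the limit if necessary, one of $m-1$, $m$, $m+1$ is a mode of $T$. Suppose $r=p_m/p_{\max}<1$ and the mode is $m+1$; the other case is symmetric. Log-concavity gives
\[
\tfrac14\le\E(m+1-T)_+=\sum_{i\ge0}(i+1)p_{m-i}\le\frac{p_m}{(1-r)^2}.
\]
Hence $p_m\ge p_{\max}\max\{r,(1-r)^2/4\}\ge p_{\max}/6$. A probability density bounded by $p_{\max}$ has variance at least $1/(12p_{\max}^2)$. Adding an independent uniform variable on $[0,1]$ to $T$ therefore gives $p_{\max}\ge(1+12\sigma^2)^{-1/2}$. Altogether
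\begin{equation}\label{lowF}
p_m\ge\frac1{25\sigma}.
\end{equation}

Let $\Lambda=L+6$, and let $Q$ be the least odd integer with $Q\ge\lceil\sigma\rceil+\sigma\sqrt{2\Lambda}+2\Lambda/3$. The rule is
\begin{equation}\label{ruleF}
\zeta_j=e^{2\pi ij/Q},\quad\lambda_j=\frac1Q,\quad|j|\le J=\min\Big\{\frac{Q-1}2,\Big\lceil\frac Q\sigma\sqrt{\Lambda/8}\,\Big\rceil\Big\}.
\end{equation}
With all $Q$ roots of unity the sum in (\ref{goal}) would equal $\sum_lp_{m+lQ}$. By unimodality, a term with $l\ne0$ is at most the average of the $\lceil\sigma\rceil$ consecutive probabilities that start at $m+lQ$ and run towards $m$. These windows are disjoint. Bernstein's inequality thus gives
\[
\sum_{l\ne0}p_{m+lQ}\le\sigma^{-1}\,\Pb\big(|T-\E T|\ge Q-\lceil\sigma\rceil\big)\le2e^{-\Lambda}/\sigma.
\]
From $|1-f+fe^{i\theta}|^2=1-4f(1-f)\sin^2(\theta/2)$ we get
\[
|\E\zeta_j^{T}|\le\sqrt e\,\exp(-8\sigma^2j^2/Q^2),\qquad|j|<Q/2.
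\]
Comparison with a Gaussian integral bounds the omitted terms $|j|>J$ by $\sqrt{\pi e/8}\,e^{-\Lambda}/\sigma$. It bounds the sum of the moduli of all terms by $\sqrt e/Q+\sqrt{\pi e/8}/\sigma\le2.7/\sigma$. By (\ref{lowF}) the relative error is at most $76e^{-\Lambda}<\eps/4$, and $C_0=68$ is admissible.

Finally, $K=2J+1\le\min\{Q,\,3+Q\sqrt{\Lambda/2}/\sigma\}$ and $Q\le\sigma+3+\sigma\sqrt{2\Lambda}+2\Lambda/3$. Use the first entry of the minimum if $\sigma^2\le\Lambda/2$ and the second otherwise. This gives $K\le5\Lambda/3+\sqrt{\Lambda/2}+6\le2L+19$.

{\it Bosons.} Choose $z<1/\max_ky_k$ so that
\begin{equation}\label{winB}
N\le\bar n\le N+1.
\end{equation}
Now $\sigma^2=\bar n+\sum_kf_k^2\ge1$, ${\rm Var}\,T\le2\sigma^2$ and $\E T\ge m$. Again we begin with a lower bound on $p_m$. For $s\ge0$ and $u=1-e^{-s}\le s$ we have $\E e^{-s\nu_k}=(1+f_ku)^{-1}$. Since $\ln(1+t)\le t$ and $2\ln(1+t)\le t+1$,
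\[
\ln\E e^{-s(T-m)}\ge sm-\bar nu-1\ge-3.
\]
If $m=0$, the limit $s\to\infty$ gives $p_m\ge e^{-3}$. Otherwise choose $s$ so that the tilted distribution $p_i'\propto p_ie^{-si}$ has mean $m$. It again describes a sum of geometric variables, with variance at most $2\sigma^2$. Jensen's inequality for the concave function $\ln p'$ and the Gaussian entropy bound \cite{cover} give
\[
\ln p_m'\ge\sum_ip_i'\ln p_i'\ge-\tfrac12\ln\big[2\pi e(2\sigma^2+\tfrac1{12})\big].
\]
As $p_m=p_m'\,\E e^{-s(T-m)}$, in all cases
\begin{equation}\label{lowB}
p_m\ge c/\sigma.
\end{equation}

Put $\zeta=1+w$ and $A(t)=e^{-t}/(1-t)$. Then $p_m=(2\pi i)^{-1}\oint F(w)\,dw$, where
\[
F(w)=\E\zeta^{T-m-1}=g(w)\,A(-w)^{\bar n}\prod_lA(f_lw).
\]
Here $g=\zeta^{\bar n-N-1}$ for $T=S$, and $g=\zeta^{\bar n-N}/(1-f_kw)$ for $T=T_k$. The factorized form is used only for $|w|\le3/4$, with principal branches. Our contour consists of the two segments $w=\rho e^{\pm i\pi/3}$, $0\le\rho\le1/2$, and the arc of $|\zeta|=\sqrt7/2$ that joins their ends across the negative axis. It encloses $\zeta=0$ and none of the poles $w=1/f_l$.

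The decay of $F$ is governed by
\[
\Phi(\rho)=\bar n\rho^2+\sum_l\phi(f_l\rho),\qquad\phi(t)=\frac{t^2}{1+t}.
\]
Since $f_l\le\sigma$, we have $\Phi(\rho)\ge\phi(\sigma\rho)\ge\sigma\rho-1$. Direct differentiation gives
\[
\frac d{dt}\ln|A(\pm te^{i\pi/3})|=-\frac{t(1\pm t)}{2(1\mp t+t^2)}.
\]
Hence $\ln|A(te^{i\pi/3})|\le-\phi(t)/4$ for all $t\ge0$, and $\ln|A(-te^{i\pi/3})|\le-t^2/14$ for $0\le t\le1/2$. On the segments $|g|\le2$, so
\begin{equation}\label{decay}
|F(\rho e^{\pm i\pi/3})|\le2e^{-\Phi(\rho)/14}\le Ce^{-\sigma\rho/14}.
\end{equation}
On the arc every factor $|1+f_l-f_l\zeta|^{-1}$ is largest at the ends. Therefore
\begin{equation}\label{arc}
|F|\le2e^{-\Phi(1/2)/14}\le Ce^{-\Phi(1/2)/28}/\sigma\qquad\text{on the arc.}
\end{equation}

Take $\Lambda\ge1$, and let $R$ be the largest $\rho\le1/2$ with $\Phi(\rho)\le\Lambda$. Then $\sigma R\le2\Lambda$. If $R<1/2$, we discard the arc and the parts $\rho>R$ of the segments. By (\ref{decay}) and (\ref{arc}), the error is at most $Ce^{-\Lambda/28}/\sigma$.

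Poles may lie much closer to the origin than $R$, but there are only $O(\Lambda)$ such poles. We absorb them into the weight of a rational Gauss rule, a device taken from Refs.~\cite{vav,gautschi}. Let $I=\{l:f_lR\ge1/2\}$. Because $\phi(t)\ge t/3$ for $t\ge1/2$, we have $\sum_{l\in I}f_lR\le3\Lambda$ and $|I|\le6\Lambda$. For real $\rho$,
\[
D(\rho)=\prod_{l\in I}(1-f_l\rho+f_l^2\rho^2)^2\ge(3/4)^{12\Lambda}.
\]
Let $\rho_1,\dots,\rho_q$ be the Gauss nodes of the measure $d\rho/D(\rho)$ on $[0,R]$. Let $\mu_j>0$ be the $j$th Gauss weight multiplied by $D(\rho_j)$.

Suppose that $D\chi$ is analytic and bounded by $e^{C\Lambda}$ on the disc $|\rho|\le3R/2$. Its Taylor polynomial of degree $2q-1$ is integrated exactly, and the remainder on $[0,R]$ is at most $3(2/3)^{2q}e^{C\Lambda}$. Thus
\begin{equation}\label{gauss}
\Big|\int_0^R\chi\,d\rho-\sum_j\mu_j\chi(\rho_j)\Big|\le6R\,(4/3)^{12\Lambda}(2/3)^{2q}e^{C\Lambda}\le\frac{e^{-\Lambda}}\sigma
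\end{equation}
for $q=\lceil C'\Lambda\rceil$ with a suitable absolute constant $C'$.

The functions $\chi(\rho)=F(\rho e^{\pm i\pi/3})$ satisfy this hypothesis. For $l\in I$, the factor
$(1-f_l\rho e^{i\pi/3})^2(1-f_l\rho e^{-i\pi/3})^2$
of $D$ cancels the pole contributed by level $l$, whose order is at most two. What remains is bounded on the disc by $e^{4f_l|\rho|}\le e^{6f_lR}$. For $|t|\le3/4$ we have $|\ln A(t)|\le2|t|^2$. So the factors with $l\notin I$ and the factor $A(-w)^{\bar n}$ together contribute at most $e^{7\Phi(R)}$. The rest of $g$ is at most $16$.

The function $\chi(\rho)=e^{-\sigma\rho/14}$ satisfies the hypothesis as well, since $|D|\le e^{18\Lambda}$ on the disc and $\sigma R\le2\Lambda$. Hence (\ref{decay}) and (\ref{gauss}) yield
\[
\sum_j\mu_j|F(\rho_je^{\pm i\pi/3})|\le C\sum_j\mu_je^{-\sigma\rho_j/14}\le C/\sigma.
\]

If $R=1/2$, the arc must be kept. In that case $\bar n\le4\Lambda$ and $\sigma\le4\Lambda$. The arc is a fixed curve that avoids $\zeta=0$ and $\zeta\in[1,\infty)$. In a fixed neighborhood of it, $|1-fw|^{-1}\le e^{Cf}$ for all $f\ge0$, and so $|F|\le e^{C\Lambda}$. Gauss-Legendre quadrature in the angle then converges at a fixed geometric rate \cite{tref}, and $O(\Lambda)$ nodes give an error below $e^{-\Lambda}/\sigma$. Its weights are positive, so by (\ref{arc}) the moduli of its terms add up to at most $C/\sigma$.

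The resulting rule does not depend on the pair $(T,m)$. It has $O(\Lambda)$ nodes, error at most $Ce^{-\Lambda/28}/\sigma$, and sum of moduli at most $C/\sigma$. By (\ref{lowB}), a sufficiently large constant multiple $\Lambda$ of $L$ gives (\ref{goal}). \hfill$\Box$

\medskip
The number of terms cannot be reduced by more than a constant factor, even with full knowledge of the spectrum and arbitrary cancellation.

\medskip\noindent{\bf Theorem 2.} {\it For either statistics and all $N$ and $\eps$ there is a finite spectrum for which any complex numbers $z_j$, $W_j$ satisfying (\ref{acc}) have $K\ge c\min(N,L)$.}

\medskip\noindent{\it Proof.} We use the classical relation between rational functions and the rank of Loewner matrices \cite{aa}. Let $K_0=\lfloor c\min(N,L)\rfloor$ with $c\le1/8$. We may assume $K_0\ge1$, and we put $m=2K_0\le N/4$.

Take $2m$ levels with $y_k=1-kd$, $0\le k<2m$, where $d=1/N$ (BE) or $d=1/(4m)$ (FD). Then $y_k\ge1/2$ and $n_k\le1/d$. Let $\mathcal A$ be the first $m$ of these levels and $\mathcal B$ the others. For fermions we add $N-m-1$ very low levels. As their energy tends to $-\infty$, the $n_k$ tend to the occupations of $m+1$ fermions in $\mathcal A\cup\mathcal B$. By continuity it suffices to bound the determinant below in that limit. Accordingly let $N'=N$ (BE) or $N'=m+1$ (FD), and let $\Xi$ and $Z_{N'}$ refer to $\mathcal A\cup\mathcal B$.

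Consider the $m\times m$ matrix
\[
U_{kl}=\xi d^2\,\frac{n_k/y_k-n_l/y_l}{y_k-y_l},\qquad k\in\mathcal A,\ l\in\mathcal B.
\]
Its entries have modulus at most $2$. Replacing the $n_k$ by the sums in (\ref{acc}) changes each entry by at most $4\eps$. The new matrix has rank at most $K$, because
\begin{equation}\label{loew}
\xi\,\frac{f_k(z)/y_k-f_l(z)/y_l}{y_k-y_l}=\frac{z^2}{(1-\xi zy_k)(1-\xi zy_l)}.
\end{equation}
If $K\le K_0$, the $K_0$ smallest singular values of $U$ are therefore at most $4m\eps$. The others are at most $2m$, so
\begin{equation}\label{detup}
|\det U|\le(8m^2\eps)^{K_0}.
\end{equation}

We now evaluate the determinant. Let $\sum_ig_iz^i=\Xi(z)/\prod_{k\in\mathcal A\cup\mathcal B}(1-\xi zy_k)$. For $k\in\mathcal A$ let $P_k(z)=\prod_{k'\in\mathcal A\setminus\{k\}}(1-\xi zy_{k'})$, and define $P_l$ for $l\in\mathcal B$ in the same way. By (\ref{coef}) and (\ref{loew}),
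\[
U_{kl}=d^2Z_{N'}^{-1}\,[z^{N'-2}]\,P_k(z)P_l(z)\sum_ig_iz^i.
\]
The coefficient matrices of the $P_k$ and of the $P_l$ have Vandermonde determinants. Both have modulus
\[
V=d^{m(m-1)/2}\prod_{j<m}j!\ge e^{-m^2}(md)^{m(m-1)/2},
\]
where we used $j!\ge m^je^{-m}$. Hence
\[
|\det U|=d^{2m}Z_{N'}^{-m}V^2G,\qquad G=\big|\det(g_{N'-2-i-j})_{i,j=0}^{m-1}\big|.
\]

For fermions $g_i=\delta_{i0}$, so $G=1$. Also $Z_{N'}\le4^m$, and thus $|\det U|\ge e^{-Cm^2}$.

For bosons, reverse the columns. The Jacobi-Trudi identity \cite{mac} then identifies $G$ with the Schur polynomial of the rectangle with $m$ rows of length $n=N-m-1$. Its $4m$ variables are the $y_k$, each taken twice. It has nonnegative coefficients and degree $nm$, and $y_k\ge e^{-4m/N}$. Weyl's formula for its value at $(1,\dots,1)$ gives
\[
G\ge e^{-4m^2}\prod_{1\le i\le m<j\le4m}\frac{n+j-i}{j-i}\ge e^{-4m^2}\Big(\frac N{8m}\Big)^{3m^2}.
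\]
Moreover $Z_N\le\binom{N+2m-1}{2m-1}\le e^m(2N/m)^{2m-1}$. The powers of $N/m$ in $GV^2Z_N^{-m}$ add up to $3m^2-m(m-1)-m(2m-1)=2m$. They cancel the $N$ dependence of $d^{2m}$, and again $|\det U|\ge e^{-Cm^2}$.

In both cases (\ref{detup}) forces $L\le CK_0$. This is false if $c$ is small enough, so $K>K_0$. \hfill$\Box$

\medskip
A path integral delivers $e^{-\tau h}$ most directly, so it is natural to ask how far (\ref{old}) can be shortened without changing its form. Measure energies from the ground level. A {\it temperature formula} with $K$ terms is a set of complex numbers $c_j$, $\tau_j$ with
\begin{equation}\label{temp}
|\tilde n_k-n_k|\le\eps\,n_k\ \text{ for all }k,\qquad\tilde n_k=\sum_{j=1}^Kc_je^{-\tau_jE_k}.
\end{equation}
Here the two statistics behave very differently.

\medskip\noindent{\bf Theorem 3.} {\it Let $q=\lceil\log_4(16/\eps)\rceil$. For bosons there is always a temperature formula with $c_j>0$, $\beta\le\tau_j\le N\beta$ and
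\[
K\le q\,(1+\log_2N),\qquad\sum_j\tau_j\le4qN\beta.
\]
Conversely, if $8\le L\le N^{1/4}$, there is a spectrum for which every temperature formula has $K\ge\lfloor L\ln N/80\rfloor$.}

\medskip\noindent{\it Proof.} The upper bound uses quadrature on geometrically growing intervals, as is customary for exponential sums; compare Refs.~\cite{gl,bm}. A level with $s=\beta E\ge0$ has occupation $n(s)=\sum_{t=1}^Na_te^{-ts}$. Since the ground level has $y=1$, $Z_n$ is nondecreasing in $n$, so $1\ge a_1\ge a_2\ge\dots$.

Split the sum into blocks $\ell\le t<2\ell$ with $\ell=1,2,4,\dots$. Keep the blocks with at most $q$ terms. Every other block has $\ell\ge4$, and we replace it by the $q$-point Gauss rule of the measure $\sum_ta_t\delta_t$ on that block. In the remainder formula of Gauss quadrature, bound the norm of the monic orthogonal polynomial by that of the monic Chebyshev polynomial. The error of the block is then at most
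\[
\frac{s^{2q}e^{-s\ell}}{(2q)!}\,4\Big(\frac\ell4\Big)^{2q}\ell a_\ell\le4^{1-q}\ell a_\ell e^{-s\ell/2}\le4^{2-q}\sum_{\ell/4<t\le\ell/2}a_te^{-ts}.
\]
The ranges on the right are disjoint, so the total error is at most $\eps\,n(s)$. Each block has at most $q$ nodes, all below $2\ell$, which gives both bounds.

For the converse put $m=\lfloor L\ln N/80\rfloor$ and $\alpha=20/L$. Define $s_1,\dots,s_m$ by $u_i=\tanh(s_i/2)=e^{-i\alpha}$, so that $s_i\ge2N^{-1/4}$. The spectrum consists of $0$ and the levels $\beta E=s_i+s_j$, $i\le j$.

Let $S'$ be the grand canonical number of excited particles at $z=1$. Then $Z_n\propto\Pb(S'\le n)$ and $\E S'\le m^2N^{1/4}/4\le N/4$. Markov's inequality gives $a_t\ge1/2$ for $t\le N/2$. With $r_i=(e^{2s_i}-1)^{1/2}$ define
\[
H_{ij}=r_ir_j\,n(s_i+s_j),\qquad\Gamma_{ij}=r_ir_j\sum_{t\ge1}e^{-t(s_i+s_j)}=\frac{2\sqrt{u_iu_j}}{u_i+u_j}={\rm sech}\frac{(i-j)\alpha}2.
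\]
Row sums give $\|\Gamma\|\le1+2\pi/\alpha\le B$, where $B=1+L/3$. Cauchy's formula for the inverse gives $|(\Gamma^{-1})_{ij}|=d_i\Gamma_{ij}d_j$, with
\[
d_i=\prod_{l\ne i}\coth\frac{|i-l|\alpha}2\le\exp\Big(\frac2\alpha\int_0^\infty\ln\coth\frac u2\,du\Big)=e^{\pi^2/(2\alpha)}\le\eps^{-1/4}.
\]
Hence $\lambda_{\min}(\Gamma)\ge\sqrt\eps/B$.

Each $t$ contributes a positive semidefinite matrix to $\Gamma$ and to $H$. The terms $t>N/2$ of $\Gamma$ add up to at most $\eps\Gamma$ entrywise, because $4N^{-1/4}\lfloor N/2\rfloor\ge L$. Therefore
\[
\lambda_{\min}(H)\ge\tfrac12\big(\sqrt\eps/B-\eps B\big)>\eps B,
\]
where the last step is $3e^{-L/2}(1+L/3)^2<1$ for $L\ge8$. A temperature formula replaces $H$ by a matrix of rank at most $K$. The change is at most $\eps\Gamma$ entrywise, hence at most $\eps B$ in norm. The new matrix is thus nonsingular, and $K\ge m$. \hfill$\Box$

\medskip
For fermions nothing comparable is possible. This is already seen in the harmonic oscillator, the test case of Ref.~\cite{borr}.

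\medskip\noindent{\bf Theorem 4.} {\it Let $\eps\le1/16$ and $m=\min\{N,\lfloor(16\eps)^{-2}\rfloor\}$. Take $N$ fermions with $E_k=k$, $k=0,1,\dots$, at sufficiently low temperature. Every temperature formula has $K\ge15m/16$. If all $\tau_j$ are real and nonnegative, then $\sum_j|c_j|\ge4^{m-2}/\sqrt m$, whatever the value of $K$.}

\medskip\noindent{\it Proof.} Choose $\beta$ so large that every $n_k$ is within $\eps$ of its ground state value. Then $\Delta_k=\tilde n_k-\tilde n_{k+1}$ differs from $\delta_{k,N-1}$ by at most $4\eps$. The matrix $(\Delta_{N-1+i-j})_{i,j=1}^m$ has rank at most $K$ and is entrywise close to the identity; compare Ref.~\cite{alon}. Its squared Frobenius distance from the identity is at least $m-K$ and at most $16\eps^2m^2\le m/16$. This proves the first claim.

For the second put $p=m-1$. Since $\binom{2p}p\ge4^p/(2\sqrt m)$ and $4\eps\le1/(4\sqrt m)$,
\[
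\Big|\sum_{i=-p}^p(-1)^i\binom{2p}{p+i}\Delta_{N-1+i}\Big|\ge\binom{2p}p-4\eps\,4^p\ge\frac{4^{m-2}}{\sqrt m}.
\]
The left side equals $|\sum_jc_je^{-\tau_j(N-m)}(1-e^{-\tau_j})^{2p+1}|$, which is at most $\sum_j|c_j|$. \hfill$\Box$

\medskip
Since $\sum_jc_j=\tilde n_0$ is close to $1$, the terms cancel by an exponentially large factor. No other choice of real temperatures and coefficients can therefore cure the instability of (\ref{old}).

We turn to the computational cost. With (\ref{new}), one cycle of the self-consistent iteration has the following steps:
\begin{enumerate}
\item Form $h$ from the current density.
\item Find a real fugacity satisfying (\ref{winF}) or (\ref{winB}), and compute $\sigma$.
\item Set up the rule (\ref{ruleF}) for fermions, or the Gauss rules for bosons.
\item Evaluate the $K$ numbers $\Xi(z_j)$ and the weights $W_j$.
\item Add the $K$ grand canonical densities according to (\ref{new}).
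\end{enumerate}

Suppose first that there are $M$ levels and that they are known. Step 2 needs $O(\ln(2MN))$ bisections. For fermions one bisects $\ln z$ between $z=1/(4My_*)$ and $z=4N/y_*$, where $y_*$ is the $N$th largest $y_k$. For bosons one bisects the ground state occupation in $[0,N+1]$. In both cases $\bar n$ has slope at most $M$. The radius $R$ is found by repeated halving, since $\Phi(2\rho)\le4\Phi(\rho)$ and $\Lambda$ matters only up to a constant factor. So $Z_N$ and all $n_k$ cost $O(M\ln(MN/\eps))$ operations, compared with $O(MN)$ in Ref.~\cite{shen}. For bosons one must also construct Gauss rules of order $O(L)$ for weights of degree $O(L)$.

For lattice fermions the levels are not needed at all. Let $h$ couple nearest neighbors on $M$ sites of $\mathbb Z^d$, with $d$ fixed, $\beta\|h\|\le B$ and $B\ge1$. The angles in (\ref{ruleF}) stay at least $\delta=\pi/(2K)$ away from $\pm\pi$: either $J\le Q/4$, or $Q<2K$ and $Q$ is odd. Also $|\ln z|\le B+\ln4M$. The functions $(z_j^{-1}e^s+1)^{-1}$ and $\ln(1+z_je^{-s})$ are therefore analytic and $O(L+B+\ln M)$ for $|{\rm Im}\,s|\le\delta/2$, $|{\rm Re}\,s|\le B+1$. Chebyshev interpolation \cite{tref} approximates them on $[-B,B]$ within $c\eps/M$ at degree
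\[
n=O\big(BL\ln(BM/\eps)\big).
\]

As in the grand canonical method of Goedecker and Colombo \cite{gc}, the diagonal elements of the first $n$ Chebyshev polynomials of $\beta h/B$ cost $O(n^{d+1})$ operations per site. Their traces give $\bar n$ and $\sigma$. It is enough to know $\sigma$ within a factor two, since the error estimates used only lower bounds on $Q$ and $J$. The traces also give $\ln\Xi(z_j)$ within $c\eps$. By (\ref{stab}), these approximations change the density matrix by $O(\eps)$ in operator norm. Steps 2 to 5 thus yield the canonical density at every site, with absolute error $O(\eps)$, in $O(Mn^{d+1})$ operations plus a polynomial in $n$. At fixed $B$ and fixed filling this is linear in $N$ up to logarithms, and no spectral gap is required.

For bosons one may also keep the path integrals of Ref.~\cite{borr}, where a simulation at inverse temperature $\tau$ is charged an effort proportional to $\tau$. Theorem 3 lowers the effort for the densities from order $N^2$ to $O(NL)$. The $a_t$ depend on the numbers $Z_1(t\beta)={\rm Tr}\,e^{-t\beta h}\ge1$, which can be interpolated. With $p$ Chebyshev nodes on each interval $[\ell,2\ell]$, $\ell\ge2$, the error is at most
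\[
2\Big(\frac\ell4\Big)^p\sum_k\frac{(\beta E_k)^p}{p!}\,e^{-\ell\beta E_k}\le2^{1-p}Z_1(\beta).
\]
By the recursion of Ref.~\cite{bf}, $Z_n$ is a polynomial of degree $n$ in these numbers with positive coefficients. Hence $p=O(\ln(NZ_1(\beta)/\eps))$ gives all $a_t$ with relative error $\eps$, and the total path integral effort is $O(Np)$. As in Ref.~\cite{borr}, this count leaves out statistical noise and the scalar recursion.

Our results concern the passage from the effective potential to the density. They say nothing about the convergence of the iteration or the quality of the functional. The lower bounds are worst-case statements about the linear formulas (\ref{acc}) and (\ref{temp}). We have not optimized the constants of the Bose rule, and its performance in practice remains to be tested.

\end{document}
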